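\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Meas}{\operatorname{Meas}}

\title{Stability of KAM tori for nonlinear Schr\"odinger equation\\
at fixed regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract}: {\it For most Fourier multipliers, the KAM tori of the
one-dimensional cubic Schr\"odinger equation are shown to be stable in the energy
space for a time longer than every power of $1/\delta$, where $\delta$ is the initial
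distance. In $H^p$, $p>1/2$, they are stable up to time $\delta^{-\mathcal M}$ for every
$\mathcal M<p+1/2$. In Gevrey spaces they are stable for a sub-exponential time.}

\section{Introduction}

KAM theory for partial differential equations goes back to Kuksin \cite{K} and Wayne
\cite{W}. It provides many linearly stable finite dimensional tori for the nonlinear
Schr\"odinger equation (NLS); see \cite{KP,P96,EK}. The question of their nonlinear
stability was raised by Eliasson and taken up by Cong, Liu and Yuan \cite{CLY} for
\begin{equation}\label{nls}
\ii u_t=u_{xx}-M_\xi u+\varepsilon|u|^2u,\qquad u(t,0)=u(t,\pi)=0 .
\end{equation}
Here $M_\xi\sin jx=\xi_j\sin jx$ and $\xi\in\Pi:=\prod_{j\ge1}[1/j,2/j]$. We give $\Pi$
the product $\Meas$ of the normalized Lebesgue measures. Let $\delta$ be the initial
distance to the invariant object, and put $L=\log(1/\delta)$. Earlier work on
equations with such parameters falls into two cases.

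{\it Case 1. The equilibrium $u=0$.} Bambusi and Gr\'ebert \cite{BG} obtained the time
$\delta^{-\mathcal M}$ in $H^p$ for $p$ large in terms of $\mathcal M$. Biasco, Massetti
and Procesi \cite{BMP} reached $\delta^{-cp}$ for some $c>0$. In Gevrey spaces, Yu and
Li \cite{YL} proved the time $\exp(cL^2/\log L)$ suggested by Bourgain \cite{B04}. In low
regularity, Bernier and Gr\'ebert \cite{BeG1} showed that the low actions are almost
conserved for every polynomial time, and with Robert \cite{BGR} they reached the time
$\delta^{-c\log L}$. For special multipliers, constant on dyadic blocks, they control a
fixed Sobolev norm for every polynomial time \cite{BeG2}.

{\it Case 2. Invariant tori.} Theorem 1.1 of \cite{CLY} gives the time
$\delta^{-\mathcal M}$ for the KAM tori of \eqref{nls} in $H^p$, under the restrictions
\begin{equation}\label{old}
\mathcal M\le C(\varepsilon),\qquad p\ge 8(\mathcal M+7)^4+1 .
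\end{equation}
The method has been extended to the wave equation \cite{CGL}, to derivative NLS
\cite{HXY}, and to NLS in any dimension \cite{HSY}. In \cite{HSY} one has
$\mathcal M\approx\varepsilon^{-2/3}$, and $p$ is again of order $\mathcal M^4$. Related
results concern finite gap solutions \cite{MP}, full dimensional tori \cite{CLSY} and
lattice systems \cite{CP}. Bambusi's Nekhoroshev theorem \cite{Bam} holds in the energy
space, but it concerns approximately invariant tori, at a distance tied to the size of the
perturbation.

In this paper $\varepsilon$ is fixed and $\delta\to0$. We remove both restrictions
\eqref{old} in the energy space. In $H^p$ we replace them by $\mathcal M<p+1/2$.

Write $u=\sum_{j\ge1}u_j\phi_j$, where $\phi_j=\sqrt{2/\pi}\sin jx$. By a {\it weight} we
mean a sequence
\[
w_j=j^pe^{aj^\vartheta},\qquad p>1/2,\quad a\ge0,\quad 0<\vartheta<1 .
\]
Let $\mathcal H^w$ be the space with norm $\|u\|_w^2=\sum w_j^2|u_j|^2$, and let
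$\dist_w$ be its distance. For $a=0$ this is the space $H^p_0[0,\pi]$ of \cite{CLY}. Fix a
set $S$ of $n\ge1$ positive integers and numbers $\zeta_j>0$, $j\in S$, and put
\[
\mathcal T_0=\{u:\ |u_j|^2=\zeta_j\ (j\in S),\quad u_j=0\ (j\notin S)\}.
\]

\begin{thm}\label{main}
There are $\varepsilon_*,C>0$, depending only on $S$ and $\zeta$, with the following
property. For $0<\varepsilon<\varepsilon_*$ there is a Borel set $\tilde\Pi\subset\Pi$
with $\Meas\tilde\Pi\ge1-C\varepsilon^{1/4}$ such that, for $\xi\in\tilde\Pi$, equation
\eqref{nls} has an analytic $n$-dimensional KAM torus $\mathcal T_\xi$. It lies in every
$\mathcal H^w$ and is $C\sqrt\varepsilon$-close to $\mathcal T_0$ in $H^1_0$.

In each case below there is $\delta_0>0$, independent of $\xi\in\tilde\Pi$, such that if
$0<\delta<\delta_0$ and $\dist_w(u(0),\mathcal T_\xi)\le\delta$, then the solution exists
on the stated interval and satisfies the stated bound.
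\begin{itemize}
\item[(i)] (Energy space) If $w_j=j$, then
\[
\dist_w(u(t),\mathcal T_\xi)\le2\delta\qquad\text{for }
|t|\le T_1:=\delta^{-\frac12\log\log(1/\delta)} .
\]
\item[(ii)] (Sobolev spaces) If $w_j=j^p$, $p>1/2$, and $\mathcal M<p+1/2$, then
\[
\dist_w(u(t),\mathcal T_\xi)\le(1+C_w\sqrt\varepsilon)\,\delta\qquad\text{for }
|t|\le T_2:=\delta^{-\mathcal M}.
\]
\item[(iii)] (Gevrey spaces) If $a>0$, then
\[
\dist_w(u(t),\mathcal T_\xi)\le(1+C_w\sqrt\varepsilon)\,\delta\qquad\text{for }
|t|\le T_3:=\exp\Big(\frac{\vartheta L^2}{40\log L}\Big).
\]
\end{itemize}
The constant $C_w$ depends only on $w$, $S$ and $\zeta$.
\end{thm}

By (i), one torus is stable in one norm up to time $\delta^{-\mathcal M}$ for every
$\mathcal M$. The bound in (ii) is at most $2\delta$ when $\varepsilon$ is small in terms
of $p$, which is also assumed in \cite{CLY}. For $\mathcal M=1$, condition \eqref{old} asks
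for $p\ge32769$, while (ii) allows every $p>1/2$. Part (iii) carries the time scale known at
the equilibrium over to the tori.

The strongest statement of this kind would be (ii) with no restriction on $\mathcal M$. We
prove it, with the bound $2\delta$, for $p=1$ only. For other $p$ we can neither prove nor
disprove it. No instability is proved here, so we do not claim that the three times are
optimal.

The paper has the following plan.\\
\S2 fixes the notation and states two abstract theorems.\\
\S3 explains the ideas and where they come from.\\
\S4 contains the estimates for our class of Hamiltonians.\\
\S5 constructs the torus and a normal form around it.\\
\S6 proves the abstract stability theorem.\\
\S7 applies it to \eqref{nls}.\\
\S8 contains two technical lemmas.

\section{Notations and abstract results}
\subsection{Notations}

The variables are $\theta\in(\mathbb C/2\pi\mathbb Z)^S$, $y\in\mathbb C^S$ and
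$z=(z_j^+,z_j^-)_{j\notin S}\in\ell^1$. A point is {\it real} if $\theta,y$ are real and
$z_j^-=\overline{z_j^+}$. At real points we write $z_j=z_j^+$ and
$\|z\|_w^2=\sum w_j^2|z_j|^2$, so that $\|z\|_{\ell^1}\le C\|z\|_w$. For finite vectors,
$|\cdot|$ is the $1$-norm. Set
\[
D(\rho)=\{|\mathrm{Im}\,\theta|<1/8,\ |y|<\rho/2,\ \|z\|_{\ell^1}<\rho/2\}.
\]
In $\frac12D(\rho)$ and $\frac14D(\rho)$ all three bounds are multiplied by $\frac12$ and
$\frac14$. Hamilton's equations are
\[
\dot\theta=\partial_yH,\qquad\dot y=-\partial_\theta H,\qquad
\dot z_j^\pm=\pm\ii\,\partial_{z_j^\mp}H .
\]
The Poisson bracket is defined by $\dot G=\{G,H\}$, and $\ad_FG=\{G,F\}$. A {\it solution}
is a curve of real points, continuous in $\ell^1$, each coordinate of which satisfies its
equation. To real frequencies $\varpi=(\varpi_j)_{j\ge1}$ we associate
\[
N=\sum_{j\in S}\varpi_jy_j+\sum_{j\notin S}\varpi_jz_j^+z_j^- .
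\]

\begin{defn}
To a monomial
$\fm=e^{\ii k\cdot\theta}y^\alpha z_{j_1}^{\sigma_1}\cdots z_{j_d}^{\sigma_d}$ we attach the
integer vector $m=(m_j)_{j\ge1}$ given by $m_j=k_j$ for $j\in S$ and
$m_j=\sum_{l:\,j_l=j}\sigma_l$ for $j\notin S$. Then
\begin{equation}\label{diag}
\{\fm,N\}=\ii\,(m\cdot\varpi)\,\fm .
\end{equation}
A Hamiltonian is {\it gauge invariant} if $\sum_jm_j=0$ for all its monomials. For
$\bj=(j_1,\dots,j_d)$, let $j_1^*\ge\dots\ge j_d^*$ be the decreasing rearrangement, and put
\[
g(b)=\frac{e^{-|b|}}{(1+|b|)^2},\qquad
W(\bj)=\sum_{\be\in\{\pm1\}^d}g(\be\cdot\bj),\qquad
\kappa(\bj)=\min_{\be\in\{\pm1\}^d}|\be\cdot\bj| .
\]
For $d=0$ this means $W=1$ and $\kappa=0$.
\end{defn}

\begin{defn}
Write a Hamiltonian as a sum of {\it blocks}
\[
F_{k\alpha d}=e^{\ii k\cdot\theta}y^\alpha\sum_{\bj,\sigma}F^{\bj\sigma}_{k\alpha}\,
z_{j_1}^{\sigma_1}\cdots z_{j_d}^{\sigma_d},
\]
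with coefficients symmetric in the pairs $(j_l,\sigma_l)$. The {\it size} and the
{\it order} of a block are
\[
\Delta=|k|+|\alpha|+d,\qquad h=|\alpha|+\max(d,1)-2 .
\]
For $s>0$ and $0<\rho\le1$ define
\[
[F_{k\alpha d}]=\sup_{\bj,\sigma}\frac{|F^{\bj\sigma}_{k\alpha}|}{W(\bj)},\qquad
\|F\|_{s,\rho}=\sum_{k,\alpha,d}e^{s\Delta}\rho^{\,h}\,[F_{k\alpha d}] .
\]
For a function $f$ on $E\subset\Pi$, let $|f|^E$ be the sum of $\sup_E|f|$ and the Lipschitz
constant of $f$ for the sup-distance. Using $|\cdot|^E$ on the coefficients gives the norm
$\|F\|^E_{s,\rho}$.
\end{defn}

Deleting monomials does not increase these norms. We always have $h\ge-1$. The blocks of
order $h\le0$ are those of the types $1,z,y,yz,z^2$, and their sum is denoted by $F^{low}$.
We say that $F$ has {\it positive order} if $F^{low}=0$.

Constants $C$ may depend on $S,\zeta$, on the constants in the hypotheses, and on the weight
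when one is involved. They do not depend on $\xi,\varepsilon,\delta$.

\subsection{Abstract results}

\begin{thm}[Normal form at the torus]\label{kam}
Fix $0<\rho_0\le1$ and $C_*>0$. Let $N_0$ have frequencies $j^2+\xi_j$. Let $P$ be real and
gauge invariant, with $\|P\|^\Pi_{2,\rho_0}\le C_*\varepsilon$. If $\varepsilon$ is small,
there is a closed set $E\subset\Pi$ with $\Meas(\Pi\setminus E)\le C\varepsilon^{1/4}$ such
that the following hold for $\xi\in E$.
\begin{itemize}
\item[(1)] There are real Hamiltonians $F_v=F_v^{low}$ with
$\sum_{v\ge0}\|F_v\|_{1,\rho_0}\le C\sqrt\varepsilon$ and time-one maps $\Phi_v$. The maps
$\Phi_0\circ\dots\circ\Phi_v$ and their inverses converge uniformly on $\frac12D(\rho_0)$ to
analytic maps $\Psi^{\pm1}$ that are $C\sqrt\varepsilon$-close to the identity.
\item[(2)] In $\frac14D(\rho_0)$, the map $\Psi$ conjugates the flow of $N+R$ to that of
$N_0+P$. The frequencies of $N$ are $\varpi_j=j^2+\xi_j+\lambda_j(\xi)$, with
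$\sup_j|\lambda_j|^E\le C\varepsilon$.
\item[(3)] $R$ is real, gauge invariant and of positive order, and
$\|R\|_{1,\rho_0}\le C\varepsilon$.
\end{itemize}
\end{thm}

\begin{thm}[Long time stability]\label{stab}
In Theorem \ref{kam}, assume also that there is a function $c$ on $E$ with
\begin{equation}\label{asym}
|\lambda_j(\xi)-c(\xi)|\le C/j,\qquad j\ge1,\ \xi\in E .
\end{equation}
Then there is a Borel set $\tilde\Pi\subset E$ with
$\Meas\tilde\Pi\ge1-C\varepsilon^{1/4}$ and the following property. Fix $B\ge1$ and one of
the cases of Theorem \ref{main}, with its weight $w$ and its time $T$. Let
$\xi\in\tilde\Pi$. Consider a solution of $N+R$ on an interval $I$, $0\in I\subset[-T,T]$,
along which $|y|+\|z\|_w\le B\delta$. Then, for $t\in I$ and $\delta$ small,
$|y(t)-y(0)|=o(\delta)$ and
\begin{align*}
\|z(t)\|_w^2&\le3\|z(0)\|_w^2+C\varepsilon\delta^2&&\text{in case (i)},\\
\|z(t)\|_w&=\|z(0)\|_w+o(\delta)&&\text{in cases (ii) and (iii)}.
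\end{align*}
These estimates are uniform in $\xi$, in $t$ and in the solution.
\end{thm}

\section{Discussion and ideas of the proof}

As in \cite{CLY}, we first construct a normal form at the torus and then a partial normal
form of high order. Three problems have to be solved.

The first is the grading. At distance $\delta$ from the torus, $y$ has size $\delta$ and not
$\delta^2$. We therefore give $y$ and $z$ the same radius, and remove the terms $yz$ already
in the KAM iteration. The order $h$ is chosen to be superadditive under the Poisson bracket.
Apart from this, \S5 follows the classical scheme of \cite{P96}. Supremum norms on the
coefficients, in the presence of momentum conservation, were used in \cite{FG}.

The second is the condition $\mathcal M\le C(\varepsilon)$. It appears when one varies a single
parameter, because the corrections of $\mathcal M$ frequencies may then cancel the variation.
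We move many parameters at once, each in the direction of the sign of $m_j$
(Lemma \ref{slab}). This works at all degrees.

The third is the loss of regularity. We build the partial normal form in a norm that does not
involve $p$, and we remove every monomial whose divisor exceeds a threshold $\beta$, a power
of $\delta$ up to logarithms. This is the averaging of \cite{P93} with a threshold as in
\cite{BeG1,BGR}. It then remains to see which monomials survive.

In the energy space we look only at monomials with $k\ne0$. Their divisors are bounded below
in terms of $k$ and $d$ alone, so $y$ is almost conserved. This bound adapts the strong
non-resonance condition and the gap argument of \cite{BeG1,BGR}, which are the source of the
$\log\log$ scale. It needs the frequency asymptotics \eqref{asym}, proved in \S7. Once $y$ is
controlled, conservation of energy controls $z$, an idea that goes back to \cite{Bam}. No
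resonance among the normal modes has to be excluded for this step.

In $H^p$ we use the observation of \cite{BG} that a monomial with three large indices is
small. The relevant quantity is the product $X=\prod_{l\ge3}j_l^*$, as in \cite{B05,BMP}.
Counting lattice points on conics, as in \cite{B93}, we show that divisors are at least
$X^{-1-o(1)}$. A surviving non-integrable monomial thus has $X\ge\delta^{-1+o(1)}$ and gains
almost $\delta^{p-1/2}$. This gives the exponent $p+1/2$. The method stops there: it cannot
divide by numbers smaller than $\delta$, and for $p\ne1$ the energy does not control the norm.

\section{Properties of Hamiltonians of finite norm}

\begin{lem}\label{lie}
There is an absolute constant $C_0$ such that, for $0<\tau<s$ and $l\ge1$,
\[
\frac1{l!}\|\ad_F^lG\|_{s-\tau,\rho}\le\big(C_0\tau^{-2}\|F\|_{s,\rho}\big)^l\|G\|_{s,\rho}.
\]
The same holds for the norms $\|\cdot\|^E$. Brackets preserve reality, gauge invariance and
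positivity of the order.
\end{lem}

\begin{proof}
The function $g$ is even and satisfies $g*g\le Cg$ on $\mathbb Z$. Hence
\begin{equation}\label{WW}
W(\bj)W(\bj')\le CW(\bj,\bj'),\qquad
\sum_{i\ge1}W(\bj,i)W(\bj',i)\le CW(\bj,\bj').
\end{equation}
Let $F,G$ be single blocks, whose data carry the subscripts $1,2$. The $(\theta,y)$-part of
their bracket has $|\alpha|=|\alpha_1|+|\alpha_2|-1$ and $d=d_1+d_2$. The $z$-part occurs only
if $d_1,d_2\ge1$, and it has $|\alpha|=|\alpha_1|+|\alpha_2|$ and $d=d_1+d_2-2$. In both cases
$\Delta\le\Delta_1+\Delta_2$ and $h\ge h_1+h_2$. Symmetrizing the coefficients preserves a
bound by the symmetric function $W$. So by \eqref{WW} the quantities $[\,\cdot\,]$ of the
resulting blocks add up to at most $C\Delta_1\Delta_2[F][G]$.

Let $\|\cdot\|'$ be the norm with an extra factor $\Delta$ in each term. Summing over blocks,
\[
\|\{G,F\}\|_{s,\rho}\le C\|G\|'_{s,\rho}\|F\|'_{s,\rho},\qquad
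\|F\|'_{s-\tau,\rho}\le(e\tau)^{-1}\|F\|_{s,\rho}.
\]
Use the loss $\tau/2$ on $F$ and the loss $\tau/(2l)$ in each of the $l$ brackets. The
estimate follows from $l!\ge(l/e)^l$. The proof for $\|\cdot\|^E$ is the same, since
$|\cdot|^E$ is submultiplicative. Finally, the vectors $m$ add under brackets.
\end{proof}

\begin{lem}\label{field}
If $s\ge1/4$, then $F$ is analytic on $D(\rho)$ and there
\[
|\partial_yF|+\rho^{-1}\big(|F|+|\partial_\theta F|+\|\partial_zF\|_{\ell^1}\big)
\le C\|F\|_{s,\rho}.
\]
\end{lem}

\begin{proof}
We have $W\le2^d$, and the sum of $W$ over one index is at most $C2^d$. So a block and its
$\theta$-derivative are bounded by $(1+\Delta)e^{|k|/8}[F]\rho^{|\alpha|+d}$. Its $y$- and
$z$-derivatives are bounded by $C\Delta e^{|k|/8}[F]\rho^{|\alpha|+d-1}$. Now use
$|\alpha|+d\ge h+1$, with $|\alpha|+d=h+2$ when $d\ge1$.
\end{proof}

\begin{lem}\label{change}
Let $P,F$ and $G:=-\{N,F\}$ be real, with finite norm $\|\cdot\|_{s,\rho}$. Assume
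$s-2\tau>1/4$ and $t:=C_0\tau^{-2}\|F\|_{s,\rho}\le1/2$. Put
\[
P'=\sum_{l\ge1}\frac{\ad_F^lP}{l!}-\sum_{l\ge1}\frac{\ad_F^lG}{(l+1)!},\qquad P_+=P-G+P'.
\]
Then $\|P'\|_{s-\tau,\rho}\le2t(\|P\|_{s,\rho}+\|G\|_{s,\rho})$, and likewise for
$\|\cdot\|^E$. The time-one map $\Phi$ of $F$ and its inverse exchange the solutions of
$N+P_+$ and $N+P$, as long as the flow lines of $F$ stay in $D(\rho)$.
\end{lem}

\begin{proof}
The bound follows from Lemma \ref{lie}. Let $\mathcal L=e^{\ad_F}$, so that
$\mathcal L(N+P)=N+P_+$. By Taylor's formula and Lemmas \ref{lie} and \ref{field},
$\mathcal Lf=f\circ\Phi$ for $f$ of finite norm. The operator $\ad_F$ is a derivation of the
bracket. By \eqref{diag} this remains true, coefficient by coefficient, when one argument is
$N$. Hence
\[
\{\mathcal Lf,N+P_+\}=\mathcal L\{f,N+P\}
\]
for each coordinate function $f=e^{\ii\theta_j},y_j,z_j$. Since $\{f,N\}$ is a multiple of
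$f$, this identity shows that $\{\mathcal Lf,N\}$ has finite norm $\|\cdot\|_{1/4,\rho}$. The
series $\mathcal Lf$ can therefore be differentiated term by term along a solution of $N+P_+$.
The identity then says that the image under $\Phi$ solves $N+P$. For the inverse, replace $F$
by $-F$.
\end{proof}

We turn to the weighted spaces. Fix a weight $w$ and $0\le q<p-1/2$, and put
\[
\mathcal G(\bj)=e^{\kappa(\bj)/2}\prod_{l\ge3}(j_l^*)^q\,e^{a(1-\vartheta)(j_l^*)^\vartheta}.
\]

\begin{lem}\label{multi}
For $d\ge1$ and nonnegative sequences $z^{(1)},\dots,z^{(d)}$,
\[
\sum_{\bj\in\mathbb N^d}w_{j_1^*}^2\,\mathcal G(\bj)W(\bj)\prod_{l=1}^dz^{(l)}_{j_l}
\le C^d\prod_{l=1}^d\|z^{(l)}\|_w .
\]
\end{lem}

\begin{proof}
For $d=1$ this follows from the exponential decay of $g$. Let $d\ge2$. At the cost of a factor
$d^22^d$, fix the positions of the two largest indices, say $j_1\ge j_2$, and fix the vector
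$\be$ in the definition of $W$. Put $b=\be\cdot\bj$. Then $\kappa(\bj)\le|b|$ and
$j_1\le|b|+j_2+\dots+j_d$. Since $(A+j)^\vartheta\le A^\vartheta+\vartheta j^\vartheta$ for
$A\ge j$,
\[
j_1\le d(1+|b|)j_2,\qquad
j_1^\vartheta\le|b|^\vartheta+j_2^\vartheta+\vartheta\sum_{l\ge3}j_l^\vartheta .
\]
It follows that
\[
w_{j_1}^2\mathcal G(\bj)g(b)\le d^p\tilde g(b)\,w_{j_1}w_{j_2}\prod_{l\ge3}w_{j_l}j_l^{q-p},
\]
where $\tilde g(b)=(1+|b|)^pe^{a|b|^\vartheta+|b|/2}g(b)$ is summable. For fixed
$b,j_3,\dots,j_d$, the indices $j_1,j_2$ determine each other, and we apply the
Cauchy--Schwarz inequality to this pair. We apply it again to each $j_l$, $l\ge3$, using
$\sum j^{2(q-p)}<\infty$. Finally we sum over $b$.
\end{proof}

Let $\rho=\delta^b$ with $0<b<1$ fixed. For a monomial put
\begin{equation}\label{Gamma}
\Gamma(\fm)=e^{-|k|/4}\,(L\delta/\rho)^{\max(d-3,0)}\,\mathcal G(\bj)^{-1}.
\end{equation}
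Let $\Gamma(F)$ be the supremum of $\Gamma(\fm)$ over the monomials that occur in $F$. It is
at most $1$ for small $\delta$.

\begin{lem}\label{drift}
Let $F$ have positive order and let $\delta$ be small. At real points with
$|y|+\|z\|_w\le2B\delta$,
\[
|F|+|\partial_\theta F|+\|\partial_zF\|_w\le C\delta^2\rho^{-1}\,\Gamma(F)\,\|F\|_{1/2,\rho}.
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{multi} to each block, using duality for $\partial_zF$. The contribution of
the block is at most
\[
(1+\Delta)C^{d+1}(2B\delta)^{h+1}[F_{k\alpha d}]\,\sup\mathcal G^{-1},
\]
where the supremum is over its monomials. Since $h\ge1$, $d\le h+2$ and
$h-1\ge\max(d-3,0)$, for small $\delta$ we have
\[
C^{d+1}(2B\delta)^{h+1}\le C'\delta\rho^h(C'\delta/\rho)^h
\le C'^2\delta^2\rho^{-1}\rho^h(L\delta/\rho)^{\max(d-3,0)}.
\]
Sum over the blocks, using $1+\Delta\le Ce^{\Delta/2}e^{-|k|/4}$.
\end{proof}

\section{Proof of Theorem \ref{kam}}
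\subsection{The Melnikov conditions}

For an integer vector $m$ of finite support, $k$ denotes its restriction to $S$.

\begin{lem}\label{mel}
Let $E\subset\Pi$ be closed and $0<\gamma\le1/2$. Let $\varpi_j=j^2+\xi_j+\lambda_j(\xi)$ with
$\sup_j|\lambda_j|^E\le1/12$. Outside a subset of $E$ of measure at most $C\gamma$,
\begin{equation}\label{M}
|m\cdot\varpi|\ge\gamma(1+|k|)^{-n-4}\qquad
\text{whenever } m\ne0,\ \sum_{j\notin S}|m_j|\le2 .
\end{equation}
If $k=0$, then $|m\cdot\varpi|\ge1/2$ for these $m$ and all $\xi\in E$.
\end{lem}

\begin{proof}
The last claim holds because $\varpi_j\ge1/2$ and $|\varpi_i-\varpi_j|\ge3-2-1/6$ for
$i\ne j$. Let $k\ne0$ and $|m\cdot\varpi|\le1$. Since $|i^2\pm j^2|\ge\max(i,j)$ for
$i\ne j$, we have $\supp m\subset[1,C|k|]$. So there are $O(|k|^2)$ such vectors $m$ for each
$k$. By Lemma \ref{slab} with $\mathcal A=\supp m$, each of them excludes a set of measure at
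most $C|k|\gamma(1+|k|)^{-n-4}$. The sum over $k$ converges.
\end{proof}

\subsection{The iteration}

Put $\gamma=\varepsilon^{1/4}$ and
\[
\gamma_v=2^{-v}\gamma,\qquad s_v=1+2^{-v},\qquad\tau_v=2^{-v-2}.
\]
Start from $E_0=\Pi$, $P_0=P$ and $\varepsilon_0=C_*\varepsilon$. Suppose that we have
$N_v+P_v$ on a closed set $E_v$, with $\|P_v\|^{E_v}_{s_v,\rho_v}\le\varepsilon_v$. Suppose also
that the frequencies $\varpi^v$ of $N_v$ satisfy the hypothesis of Lemma \ref{mel}.

{\bf Step 1. The homological equation.}
Let $E_{v+1}$ be the closed subset of $E_v$ on which $\varpi^v$ satisfies \eqref{M} with
$\gamma_v$. The monomials of $P_v^{low}$ with $m=0$ form a constant, which we discard, plus
\[
\hat N_v=\sum_{j\in S}\lambda'_jy_j+\sum_{j\notin S}\lambda_j'z_j^+z_j^- .
\]
These blocks have order $0$ and $W(j,j)\le4$, so $|\lambda_j'|^{E_v}\le8\varepsilon_v$. Let
$G_v$ be the rest of $P_v^{low}$. Define $F_v$ by dividing each coefficient of $G_v$ by
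$\ii\,m\cdot\varpi^v$. Then $F_v$ is real and gauge invariant, and $\{N_v,F_v\}=-G_v$. The
Lipschitz constant of $m\cdot\varpi^v$ is at most $2(|k|+2)$. So \eqref{M} gives
\[
\|F_v\|^{E_{v+1}}_{s_v-\tau_v,\rho_v}\le C\gamma_v^{-2}\tau_v^{-2n-9}\varepsilon_v .
\]
For a suitable constant $C_1$ it follows that
\[
C_0\tau_v^{-2}\|F_v\|^{E_{v+1}}_{s_v-\tau_v,\rho_v}\le t_v:=C_1^{v+1}\gamma^{-2}\varepsilon_v .
\]

{\bf Step 2. The new perturbation.}
By Lemma \ref{change}, the time-one map $\Phi_v$ of $F_v$ leads to
\[
N_{v+1}=N_v+\hat N_v,\qquad P_{v+1}=P_v-P_v^{low}+P_v',\qquad
\|P_v'\|^{E_{v+1}}_{s_{v+1},\rho_v}\le4t_v\varepsilon_v .
\]
Take $\rho_{v+1}=t_v^{1/2}\rho_v$. In passing to this radius, blocks of positive order gain a
factor $t_v^{1/2}$, and no block loses more than a factor $t_v^{-1/2}$. We may therefore take
$\varepsilon_{v+1}=5t_v^{1/2}\varepsilon_v$. Then $t_{v+1}=5C_1t_v^{3/2}$ and
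$t_0=C_1C_*\sqrt\varepsilon$. For small $\varepsilon$,
\[
\sum t_v\le C\sqrt\varepsilon,\qquad\sum\varepsilon_v\le C\varepsilon .
\]
In particular the hypothesis on the frequencies holds at every step, and the frequencies
converge on $E=\bigcap E_v$ with the bound in (2). By Lemma \ref{mel},
$\Meas(\Pi\setminus E)\le C\gamma$.

{\bf Step 3. Convergence on a fixed domain.}
The norm of a block of order $h\le0$ does not increase with $\rho$. So the bounds for $F_v$
and $P_v^{low}$ also hold at the radius $\rho_0$. Lemma \ref{change} at that radius gives
\[
\|P_v'\|_{s_{v+1},\rho_0}\le4t_v\|P_v\|_{s_v,\rho_0},\qquad
\|P_v\|_{s_v,\rho_0}\le\varepsilon_0\prod_i(1+4t_i)\le C\varepsilon .
\]
Hence $P_v$ converges in $\|\cdot\|_{1,\rho_0}$. The limit $R$ has $R^{low}=0$, which proves (3).

By Lemma \ref{field} and Cauchy's inequality, $\Phi_v^{\pm1}$ differs from the identity by
$O(t_v)$ in $C^1$, away from the boundary of $D(\rho_0)$. This proves (1). The partial
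compositions carry solutions of $N_0+P$ to solutions of $N_v+P_v$. Pass to the limit in the
integral form of the equation for each coordinate. This shows that $\Psi^{-1}$ carries
solutions of $N_0+P$ to solutions of $N+R$. By Duhamel's formula both systems have unique
local solutions in $\ell^1$, so the converse holds as well. \qed

\section{Proof of Theorem \ref{stab}}
\subsection{A partial normal form}

\begin{prop}\label{pnf}
Let $\xi\in E$, $\rho=\delta^b$ with $0<b<1$, and $\beta=\rho L^5$. For small $\delta$ there
are finitely many real Hamiltonians $F_i$ of positive order, with
$\sum\|F_i\|_{1/2,\rho}\le CL^{-5}$, whose time-one maps transform $N+R$ into $N+Z+Q$. Here
$Z$ and $Q$ are real, gauge invariant and of positive order, and
\[
\|Z\|_{1/2,\rho}\le C\varepsilon\rho,\qquad\|Q\|_{1/2,\rho}\le C\varepsilon\rho\,2^{-L^2}.
\]
Every monomial of $Z$ satisfies $|m\cdot\varpi|<\beta$.
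\end{prop}

\begin{proof}
Since $R$ has positive order, $\mu:=\|R\|_{1,\rho}\le C\varepsilon\rho$. Put
$r=\lceil L^2\rceil$ and $\tau=1/(2r)$. Start from $Z_0=0$ and $Q_0=R$. Suppose that we have
reached $N+Z_i+Q_i$ with
\[
\|Z_i\|_{1-i\tau,\rho}\le(2-2^{1-i})\mu,\qquad\|Q_i\|_{1-i\tau,\rho}\le2^{-i}\mu .
\]
Let $G$ be the part of $Q_i$ with $|m\cdot\varpi|\ge\beta$. By \eqref{diag}, the equation
$\{N,F_i\}=-G$ has a solution with $\|F_i\|_{1-i\tau,\rho}\le2^{-i}\mu/\beta$. Apply Lemma
\ref{change} with $P=Z_i+Q_i$, and set $Z_{i+1}=Z_i+Q_i-G$ and $Q_{i+1}=P'$. Since
$r^2\mu/\beta=O(1/L)$,
\[
\|Q_{i+1}\|_{1-(i+1)\tau,\rho}\le24C_0r^2\,\frac\mu\beta\,2^{-i}\mu\le2^{-i-1}\mu .
\]
Stop after $r$ steps.
\end{proof}

\subsection{The measure of the non-resonant set}

Put $\gamma=\varepsilon^{1/4}$ and
\[
\nu_j=\varpi_j-j^2-c,\qquad\Theta(m)=\prod_{j\in\supp m}2j|m_j| .
\]
By \eqref{asym}, $|\nu_j|\le C_2/j$ for some $C_2\ge1$. For a gauge invariant monomial,
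\begin{equation}\label{gauge}
m\cdot\varpi-m\cdot\nu\in\mathbb Z,\qquad
\Theta(m)\le(C(1+|k|))^n\prod_{l=1}^d2j_l .
\end{equation}
The second inequality does not need gauge invariance. Condition (N2) below is of the type
introduced by Bourgain \cite{B05}.

\begin{prop}\label{nonres}
There are a Borel set $\tilde\Pi\subset E$ with $\Meas(E\setminus\tilde\Pi)\le C\gamma$ and
numbers $X_{d_0}$, $d_0\ge3$, such that the following hold for all $\xi\in\tilde\Pi$.
\begin{itemize}
\item[(N1)] The conditions \eqref{M} are satisfied.
\item[(N2)] $\dist(m\cdot\nu,\mathbb Z)\ge\gamma\Theta(m)^{-3}$ for every $m\ne0$ of finite
support.
\item[(N3)] Let $X\ge X_{d_0}$ be a power of $2$. Then $|m\cdot\varpi|\ge X^{-1-1/d_0}$ for
every monomial with
\[
m\ne0,\qquad d\le d_0,\qquad|k|\le\log^2X,\qquad\kappa(\bj)\le\log^2X,\qquad
\prod_{l\ge3}j_l^*\le X .
\]
\end{itemize}
\end{prop}

\begin{proof}
(N1) is Lemma \ref{mel}.

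(N2) Since $c=\lim\lambda_j$, the functions $\lambda_j-c$ have Lipschitz constant at most
$1/6$. For each $m$, only $O(|m|)$ integers can be close to $m\cdot\nu$. We apply Lemma
\ref{slab} with $\mathcal A=\supp m$ and use $|m|\max\supp m\le\Theta(m)$. The excluded
measure is at most
\[
C\gamma\sum_m\Theta(m)^{-2}
\le C\gamma\prod_{j\ge1}\Big(1+2\sum_{l\ge1}(2jl)^{-2}\Big)\le C\gamma .
\]

(N3) For $d\le2$ and large $X$ this follows from (N1). Let $3\le d\le d_0$, label the indices
so that $j_l=j_l^*$, and put $K=\log^2X$. Only monomials with $|m\cdot\varpi|\le1$ for some
$\xi\in E$ matter. For these, $|\sum\sigma_lj_l^2|\le C(K+d_0)$. There is also a sign vector
$\be$ with $|\be\cdot\bj|\le K$.

Fix $d,k,\sigma,\be$ and the values of $\be\cdot\bj$ and $\sum\sigma_lj_l^2$. There are at most
$C_{d_0}K^{n+2}$ choices. Fix also $j_4,\dots,j_d$, and let $Y\le X$ be their product. The
integers $x_l=\be_lj_l$, $l=1,2,3$, then solve a system of the form in Lemma \ref{conic}, with
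right-hand sides of size at most $C_{d_0}X^2$. In an exceptional solution, two factors cancel
in $m$ and the third is determined. So the fixed data give at most $C_{d_0}X^{1/(4d_0)}$
different vectors $m$.

For such an $m$, let $\mathcal A=\supp m\cap(S\cup[1,X/Y])$. Since $j_3\le X/Y$, we have
$\sum_{j\notin\mathcal A}|m_j|\le2$. If $\mathcal A$ is empty, then $|m\cdot\varpi|\ge1/2$ by
Lemma \ref{mel}. Otherwise $\sum_{j\in\mathcal A}|m_j|\ge|m|/3$, and by Lemma \ref{slab} the
vector $m$ excludes a set of measure at most $CX^{-1-1/d_0}\,X/Y$. The sum of $1/Y$ over
$j_4,\dots,j_d\le X$ is at most $(1+\log X)^{d_0}$. Hence the total measure excluded for given
$X$ and $d_0$ is at most $C_{d_0}X^{-1/(2d_0)}$. Choose $X_{d_0}$ so large that the sum over the
powers of two $X\ge X_{d_0}$ is at most $2^{-d_0}\gamma$.
\end{proof}

The next bound does not depend on the normal indices.

\begin{lem}\label{strong}
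Let $\xi\in\tilde\Pi$ and let $L$ be large. Every gauge invariant monomial with
$0<|k|\le L^2$ and $d\le0.7\log L$ satisfies $|m\cdot\varpi|\ge\exp(-L^{0.98})$.
\end{lem}

\begin{proof}
Here we order the indices increasingly, $j_1\le\dots\le j_d$. Let $m^{(l)}$ be the vector formed
from $k$ and the first $l$ factors. It is nonzero because $k\ne0$. Put
\[
Y_l=(C(1+|k|))^n\prod_{i\le l}2j_i\ge\Theta(m^{(l)}),\qquad K=4C_2(d+1)/\gamma .
\]
Let $l\in\{0,\dots,d\}$ be the least index such that $l=d$ or $j_{l+1}\ge KY_l^3/2$. The factors
after the $l$-th contribute at most $2dC_2/(KY_l^3)\le\frac12\gamma Y_l^{-3}$ to $m\cdot\nu$. By
(N2) and \eqref{gauge},
\[
|m\cdot\varpi|\ge\tfrac12\gamma Y_l^{-3}.
\]
For $i<l$ we have $Y_{i+1}\le KY_i^4$, and hence $KY_{i+1}\le(KY_i)^4$. Therefore
$Y_l\le(KY_0)^{4^d}$. To conclude, note that $4^d\le L^{0.971}$ and $\log(KY_0)=O(\log L)$.
\end{proof}

\subsection{The stability estimates}

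Let $\xi\in\tilde\Pi$, and apply Proposition \ref{pnf} with a radius $\rho$ chosen below. By
Lemma \ref{drift}, the flows of the $F_i$ move $(y,z)$ by a total of
$O(\delta^2\rho^{-1})=o(\delta)$ in the norm $|y|+\|z\|_w$. So it is enough to prove the
estimates for a solution of $N+Z+Q$ along which $|y|+\|z\|_w\le2B\delta$.

Let $Z'$ be the part of $Z$ with $k\ne0$, and let $Z''$ be the part with $m\ne0$. Monomials with
$k=0$ commute with $y$. Those with $m=0$ also commute with every $|z_j|^2$. Lemma \ref{drift}
therefore gives
\begin{align}
|y(t)-y(0)|&\le CT\delta^2\big(\Gamma(Z')+2^{-L^2}\big),\label{dy}\\
\big|\|z(t)\|_w^2-\|z(0)\|_w^2\big|&\le CT\delta^3\big(\Gamma(Z'')+2^{-L^2}\big).\label{dz}
\end{align}
In all three cases $T2^{-L^2}\to0$. Also $\Gamma(Z')\le\Gamma(Z'')$.

{\bf Case (i).}
Take $q=0$ and $\rho=\delta^{1/10}$. Then $\beta<\exp(-L^{0.98})$. By Lemma \ref{strong}, every
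monomial of $Z'$ has $|k|>L^2$ or $d>0.7\log L$. So by \eqref{Gamma},
\[
\Gamma(Z')\le\max\big\{e^{-L^2/4},\,(L\delta^{0.9})^{0.7\log L-3}\big\}\le\delta^{0.6\log L}.
\]
As $T_1=\delta^{-0.5\log L}$, inequality \eqref{dy} gives
\begin{equation}\label{y2}
|y(t)-y(0)|=o(\delta^2).
\end{equation}

Next, $N+Z+Q$ is conserved. Indeed, $|m\cdot\varpi|\le C(|k|+d(j_1^*)^2)$. By Lemma \ref{multi}
with $w_j=j$, the series $\{Z+Q,N\}$ converges absolutely and boundedly along the solution. We
may thus differentiate term by term, and we find
\[
\frac d{dt}(Z+Q)=\{Z+Q,N\}=-\frac d{dt}N .
\]
By Lemma \ref{drift}, $|Z+Q|\le C\varepsilon\delta^2$. Together with \eqref{y2}, this yields
\[
\sum_{j\notin S}\varpi_j|z_j(t)|^2\le\sum_{j\notin S}\varpi_j|z_j(0)|^2+C\varepsilon\delta^2 .
\]
Since $(1-C\varepsilon)j^2\le\varpi_j\le(3+C\varepsilon)j^2$, the claim follows.

{\bf Case (ii).}
Choose $0\le q<p-1/2$ and $0<\eta<1/3$ with $1+q(1-3\eta)>\mathcal M$. Choose an integer
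$d_0\ge1/\eta$ with $\eta(d_0-2)>q$. Take $\rho=\delta^{1-\eta}$, and let $X$ be the power of $2$
in $[\delta^{-(1-3\eta)},2\delta^{-(1-3\eta)})$. For small $\delta$,
\[
X^{-1-1/d_0}\ge\tfrac14\delta^{1-2\eta}>\beta .
\]
By (N3), every monomial of $Z''$ has $d>d_0$, or $\max(|k|,\kappa(\bj))>\log^2X$, or
$\prod_{l\ge3}j_l^*>X$. Hence
\[
\Gamma(Z'')\le\max\big\{(L\delta^\eta)^{d_0-2},\,e^{-\frac14\log^2X},\,X^{-q}\big\}
\le\delta^{q(1-3\eta)}.
\]
Thus $T_2\,\delta\,\Gamma(Z'')\to0$, and \eqref{dy} and \eqref{dz} give the claim.

{\bf Case (iii).}
Take $q=0$ and $\rho=\delta^{1/3}$, and put $J=L^{2/\vartheta}$ and
$d_1=\vartheta L/(20\log L)$. Suppose that a monomial of $Z''$ has $|k|\le L^2$, $d\le d_1$ and
$j_l^*\le J$ for all $l\ge3$. By (N1), $d\ge3$. Either its two largest factors cancel in $m$, or
they contribute at least $j_1^*$ in absolute value to $\sum\sigma_lj_l^2$. In the second case,
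$|m\cdot\varpi|\le1$ forces $j_1^*\le C(L^2+dJ^2)$. In both cases
\[
\log\Theta(m)\le d_1\log(2J)+O(\log L)=(0.1+o(1))L .
\]
By (N2) and \eqref{gauge}, $|m\cdot\varpi|\ge\delta^{0.31}>\beta$, a contradiction. Hence
\[
\Gamma(Z'')\le\max\big\{e^{-L^2/4},\,(L\delta^{2/3})^{d_1-3},\,e^{-a(1-\vartheta)L^2}\big\}
\le\exp\Big(-\frac{\vartheta L^2}{31\log L}\Big).
\]
Thus $T_3\Gamma(Z'')\to0$, and \eqref{dy} and \eqref{dz} give the claim. \qed

\section{Proof of Theorem \ref{main}}

{\bf Step 1. The Hamiltonian.}
Let $A_\xi=-\partial_{xx}+M_\xi$. Equation \eqref{nls} reads
$-\ii u_t=A_\xi u-\varepsilon|u|^2u$. Its Hamiltonian is
\[
\sum_{j\ge1}(j^2+\xi_j)|u_j|^2-\frac\varepsilon2\int_0^\pi|u|^4\,dx .
\]
Define $u=\chi(\theta,y,z)$ by $u_j=\sqrt{\zeta_j+y_j}\,e^{\ii\theta_j}$ for $j\in S$ and
$u_j=z_j^+$ for $j\notin S$. Up to a constant, the Hamiltonian becomes $N_0+P$. Here $P$ is real,
gauge invariant and independent of $\xi$.

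The integral $\int\phi_{i_1}\phi_{i_2}\phi_{i_3}\phi_{i_4}$ is bounded, and it vanishes unless
$i_1\pm i_2\pm i_3\pm i_4=0$ for some signs. So the monomials of $P$ have $|k|+d\le4$ and
$\kappa(\bj)\le4\max S$. Take $\rho_0=\frac1{10}\min(1,\min_j\zeta_j)$. Since
$e^2\rho_0<\min_j\zeta_j$, the series in $y$ converge in our norm, and
$\|P\|^\Pi_{2,\rho_0}\le C\varepsilon$. Thus Theorem \ref{kam} applies. Put
\[
U(\theta)=\chi\circ\Psi(\theta,0,0),\qquad\omega=(\varpi_j)_{j\in S},\qquad
\mathcal T_\xi=\{U(\theta):\theta\text{ real}\}.
\]
The vector field of $R$ vanishes at $y=0$, $z=0$. So $\mathcal T_\xi$ is invariant and carries the
solutions $U(\theta+\omega t)$.

{\bf Step 2. The distance to the torus.}
Since $F_v=F_v^{low}$, the $z$-component of its vector field has the form
$f_0(\theta)+f_1(\theta)y+f_2(\theta)z$. By Lemma \ref{multi} with $d=1,2$, the vectors $f_0,f_1$,
the operator $f_2$ and their first derivatives in $\theta$ are bounded in the $w$-norm by
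$C\|F_v\|_{1,\rho_0}$. The $(\theta,y)$-components and their derivatives are controlled by Lemma
\ref{field} and Cauchy's inequality. In the variable $u$, the field and its differential therefore
have norm at most $C\|F_v\|_{1,\rho_0}(1+\|u\|_w)$ in $\mathcal H^w$.

Recall that $\sum\|F_v\|_{1,\rho_0}\le C\sqrt\varepsilon$. By Gronwall's inequality, bounded sets
stay bounded through the whole sequence of flows, and points of $\mathcal T_0$ move by at most
$C\sqrt\varepsilon$. So $\mathcal T_\xi\subset\mathcal H^w$, and it is close to $\mathcal T_0$ as
claimed. By the same inequality, $\chi\Psi\chi^{-1}$ and its inverse are Lipschitz with constant
$\Lambda=1+C\sqrt\varepsilon$ on small balls centred on $\mathcal T_0$ and $\mathcal T_\xi$,
respectively. Hence every $u$ close enough to $\mathcal T_\xi$ in $\mathcal H^w$ has the form
$u=\chi\circ\Psi(\theta,y,z)$, with
\begin{equation}\label{dist}
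\Lambda^{-1}\mathcal D(y,z)\le\dist_w(u,\mathcal T_\xi)\le\Lambda\,\mathcal D(y,z).
\end{equation}
Here $\mathcal D$ is the distance from $\chi(\theta,y,z)$ to $\mathcal T_0$, that is,
\[
\mathcal D(y,z)^2=\sum_{j\in S}w_j^2\big(\sqrt{\zeta_j+y_j}-\sqrt{\zeta_j}\big)^2+\|z\|_w^2 .
\]

{\bf Step 3. The frequency asymptotics \eqref{asym}.}
We may assume that $j\notin S$ is large. Put
\[
V^\pm(\theta)=\partial_{z_j^\pm}(\chi\circ\Psi)(\theta,0,0).
\]
By Cauchy's inequality, $V^\pm$ and $\partial_\theta V^\pm$ are bounded in $\ell^1$, uniformly in
$j$ and $\xi$. Moreover $\|V^+-\phi_j\|_{\ell^1}\le C\sqrt\varepsilon\le1/2$.

Consider the solution of $N+R$ that starts from $y=0$, $z_j=r\in\mathbb C$, and $z_i=0$ for
$i\ne j$. Since $R$ has positive order, this solution agrees with that of $N$ up to $O(|r|^2)$ for
$|t|\le1$. Its image solves \eqref{nls} and equals
\[
\big(U+re^{\ii\varpi_jt}V^++\bar re^{-\ii\varpi_jt}V^-\big)(\theta+\omega t)+O(|r|^2).
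\]
Comparing the coefficients of $r$ and $\bar r$ in each Fourier mode gives
\begin{equation}\label{floq}
(\pm\varpi_j-A_\xi)V^\pm=\ii\,\omega\cdot\partial_\theta V^\pm
-\varepsilon\big(2|U|^2V^\pm+U^2\overline{V^\mp}\big).
\end{equation}
The right-hand sides are bounded in $L^2$. The number $-\varpi_j$ is at distance at least $j$ from
the spectrum of $A_\xi$. The number $\varpi_j$ is at distance at least $j$ from every eigenvalue
except $j^2+\xi_j$. With $f(\theta)=\int V^+\phi_j\,dx$, it follows that
\[
\|V^-\|_{L^2}+\|V^+-f\phi_j\|_{L^2}\le C/j,\qquad|f-1|\le1/2 .
\]
Take the $\phi_j$-component of the first equation in \eqref{floq} and divide by $f$:
\[
\lambda_j=\ii\,\omega\cdot\partial_\theta\log f-2\varepsilon\int_0^\pi|U|^2\phi_j^2\,dx+O(1/j).
\]
The function $\log f$ is periodic, so the first term has mean zero in $\theta$. Also
$\phi_j^2=(1-\cos2jx)/\pi$, and $U$ is bounded in $H^1_0$ by Step 2. Averaging over $\theta$ gives
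\eqref{asym}, where $c$ is the mean of $-\frac{2\varepsilon}\pi\|U(\theta)\|_{L^2}^2$.

{\bf Step 4. Conclusion.}
Let $\tilde\Pi$ be given by Theorem \ref{stab}. The cubic term is locally Lipschitz on
$\mathcal H^w$, by Lemma \ref{multi} with $d=4$. So a solution of \eqref{nls} can be continued as
long as its norm is bounded. Let $I\subset[-T,T]$ be the largest interval around $0$ on which the
solution exists and $\dist_w(u(t),\mathcal T_\xi)\le2\Lambda^3\delta$. By \eqref{dist},
$|y|+\|z\|_w\le B\delta$ on $I$, with $B$ independent of $\varepsilon$ and $\delta$. Also
$\mathcal D\le\Lambda\delta$ at $t=0$.

In case (i), Theorem \ref{stab} gives $\mathcal D^2\le(3\Lambda^2+C\varepsilon)\delta^2$ on $I$.
For small $\varepsilon$ it follows that
\[
\dist_w(u(t),\mathcal T_\xi)\le(\sqrt3+C\sqrt\varepsilon)\,\delta<2\delta .
\]
In cases (ii) and (iii), it gives $\mathcal D\le\Lambda\delta+o(\delta)$, and hence
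$\dist_w(u(t),\mathcal T_\xi)\le\Lambda^3\delta$. In each case the bound that defines $I$ is not
attained. Therefore $I=[-T,T]$, and the theorem is proved. \qed

\section{Appendix: two technical lemmas}

\begin{lem}\label{slab}
Let $E\subset\Pi$ be closed, and let each $\lambda_j:E\to\mathbb R$ have Lipschitz constant at most
$1/6$. Let $m\ne0$ be an integer vector of finite support. Let $\mathcal A\subset\supp m$ satisfy
$\sum_{j\in\mathcal A}|m_j|\ge|m|/3$. Then, for all $c_0\in\mathbb R$ and $\beta>0$,
\[
\Meas\{\xi\in E:\ |c_0+m\cdot(\xi+\lambda(\xi))|\le\beta\}\le4\beta\max\mathcal A .
\]
\end{lem}

\begin{proof}
Let $\mathbf v_j=\operatorname{sgn}m_j$ for $j\in\mathcal A$, and $\mathbf v_j=0$ otherwise. If
$\xi$ and $\xi+t\mathbf v$ lie in $E$, the values of $m\cdot(\xi+\lambda(\xi))$ at these points
differ by at least
\[
|t|\Big(\sum_{j\in\mathcal A}|m_j|-\frac{|m|}6\Big)\ge\frac{|t|\,\#\mathcal A}2 .
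\]
So the set meets each line of direction $\mathbf v$ in $t$-measure at most $4\beta/\#\mathcal A$.
Fix the coordinates outside $\mathcal A$. The box $\prod_{j\in\mathcal A}[1/j,2/j]$ is swept out by
the segments of direction $\mathbf v$ that start from one face for each $j\in\mathcal A$. The area
of that face is $j$ times the volume of the box, and the Jacobian is $|\mathbf v_j|=1$. The
relative volume of the set is therefore at most
$(4\beta/\#\mathcal A)\sum_{j\in\mathcal A}j\le4\beta\max\mathcal A$. Fubini's theorem completes the
proof.
\end{proof}

\begin{lem}\label{conic}
Let $\sigma\in\{\pm1\}^3$, $Y\ge1$, and let $A,A'$ be integers with $|A|,|A'|\le Y$. Consider the
integer solutions of
\[
x_1+x_2+x_3=A,\qquad\sigma_1x_1^2+\sigma_2x_2^2+\sigma_3x_3^2=A'.
\]
Call a solution exceptional if $x_l=-x_{l'}$ for two indices with $\sigma_l=-\sigma_{l'}$; the
third unknown then equals $A$. For every $\eta>0$ there are at most $C_\eta Y^\eta$ solutions that
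are not exceptional.
\end{lem}

\begin{proof}
We may assume that $\sigma_1=\sigma_2=1$. We use two classical facts. A nonzero integer $K$ has
$O(|K|^\eta)$ divisors, and it has $O(|K|^\eta)$ representations by the form $x^2+3x'^2$. If
$\sigma_3=1$, then
\[
(3x_3-A)^2+3(x_1-x_2)^2=6A'-2A^2,
\]
and the second fact applies; a zero right-hand side gives at most one solution. If $\sigma_3=-1$,
then
\[
2(x_1-A)(x_2-A)=A^2-A'.
\]
When $A^2\ne A'$ the first fact applies. When $A^2=A'$ we have $x_1=A$ or $x_2=A$, and the solution
is exceptional.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bam} D. Bambusi, Nekhoroshev theorem for small amplitude solutions in nonlinear
Schr\"odinger equations, Math. Z., {\bf 230}, 345--387 (1999)

\bibitem{BG} D. Bambusi and B. Gr\'ebert, Birkhoff normal form for partial differential equations
with tame modulus, Duke Math. J., {\bf 135}, 507--567 (2006)

\bibitem{BeG1} J. Bernier and B. Gr\'ebert, Birkhoff normal forms for Hamiltonian PDEs in their
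energy space, arXiv:2102.09852

\bibitem{BeG2} J. Bernier and B. Gr\'ebert, Almost global existence for some nonlinear
Schr\"odinger equations on $\mathbb T^d$ in low regularity, arXiv:2203.05799

\bibitem{BGR} J. Bernier, B. Gr\'ebert and T. Robert, Dynamics of quintic nonlinear Schr\"odinger
equations in $H^{2/5+}(\mathbb T)$, arXiv:2305.05236

\bibitem{BMP} L. Biasco, J. E. Massetti and M. Procesi, An abstract Birkhoff normal form theorem and
exponential type stability of the 1d NLS, Comm. Math. Phys., {\bf 375}, 2089--2153 (2020)

\bibitem{B93} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and
applications to nonlinear evolution equations I, Geom. Funct. Anal., {\bf 3}, 107--156 (1993)

\bibitem{B04} J. Bourgain, Remarks on stability and diffusion in high-dimensional Hamiltonian
systems and partial differential equations, Ergodic Theory Dynam. Systems, {\bf 24}, 1331--1357
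(2004)

\bibitem{B05} J. Bourgain, On invariant tori of full dimension for 1D periodic NLS, J. Funct.
Anal., {\bf 229}, 62--94 (2005)

\bibitem{CGL} H. Cong, M. Gao and J. Liu, Long time stability of KAM tori for nonlinear wave
equation, arXiv:1404.7556

\bibitem{CLSY} H. Cong, J. Liu, Y. Shi and X. Yuan, The stability of full dimensional KAM tori for
nonlinear Schr\"odinger equation, arXiv:1705.01658

\bibitem{CLY} H. Cong, J. Liu and X. Yuan, Stability of KAM tori for nonlinear Schr\"odinger
equation, Mem. Amer. Math. Soc., {\bf 239} (2016); arXiv:1404.7557

\bibitem{CP} L. Corsi and M. Procesi, Long time stability for Lagrangian tori in infinite
dimensional lattice systems, arXiv:2607.17254

\bibitem{EK} L. H. Eliasson and S. B. Kuksin, KAM for the nonlinear Schr\"odinger equation, Ann. of
Math., {\bf 172}, 371--435 (2010)

\bibitem{FG} E. Faou and B. Gr\'ebert, A Nekhoroshev-type theorem for the nonlinear Schr\"odinger
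equation on the torus, Anal. PDE, {\bf 6}, 1243--1262 (2013)

\bibitem{HSY} X. He, J. Shi and X. Yuan, Long time stability of KAM tori for the nonlinear
Schr\"odinger equation, arXiv:2112.03464

\bibitem{HXY} S. Hu, H. Xue and X. Yuan, Long time stability for KAM tori of the derivative
nonlinear Schr\"odinger equation, arXiv:2401.11639

\bibitem{K} S. B. Kuksin, Hamiltonian perturbations of infinite-dimensional linear systems with an
imaginary spectrum, Funct. Anal. Appl., {\bf 21}, 192--205 (1987)

\bibitem{KP} S. B. Kuksin and J. P\"oschel, Invariant Cantor manifolds of quasi-periodic
oscillations for a nonlinear Schr\"odinger equation, Ann. of Math., {\bf 143}, 149--179 (1996)

\bibitem{MP} A. Maspero and M. Procesi, Long time stability of small finite gap solutions of the
cubic nonlinear Schr\"odinger equation on $\mathbb T^2$, J. Differential Equations, {\bf 265},
3212--3309 (2018)

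\bibitem{P93} J. P\"oschel, Nekhoroshev estimates for quasi-convex Hamiltonian systems, Math. Z.,
{\bf 213}, 187--216 (1993)

\bibitem{P96} J. P\"oschel, A KAM-theorem for some nonlinear partial differential equations, Ann.
Scuola Norm. Sup. Pisa Cl. Sci., {\bf 23}, 119--148 (1996)

\bibitem{W} C. E. Wayne, Periodic and quasi-periodic solutions of nonlinear wave equations via KAM
theory, Comm. Math. Phys., {\bf 127}, 479--528 (1990)

\bibitem{YL} B. Yu and Y. Li, Effective stability and sharp logarithmic time scales for Hamiltonian
PDEs on the circle, arXiv:2610.29307

\end{thebibliography}
\end{document}
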